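\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the mean field limit for Coulomb flows\\ with time-varying weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ben-Porat, Carrillo and Jabin \cite{BCJ} on the mean field limit of Coulomb flows whose weights evolve in time. The derivative of the modulated energy, source term included, is bounded by a single quadratic form. We estimate this form on densities by an integration by parts, and pass to point masses using only the size of its kernel and of the kernel's gradient. The proof quotes no commutator estimate, uses no Fourier analysis and gives an algebraic rate. Brief proofs of well-posedness for the PDE and for the particle system are included.
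\end{abstract}

\section{Introduction}

This note concerns the derivation of the non-local transport equation with source
\begin{equation}\label{pde}
\partial_t\mu-\dv(\mu\,\J\nabla V\star\mu)=h[\mu],\qquad h[\mu]\coloneqq\mu\,(S\star\mu),\qquad \mu(0,\cdot)=\mu_0,
\end{equation}
from a system of $N$ agents with opinions $x_i\in\R^d$ and weights of influence $m_i$:
\begin{equation}\label{ode}
\dot x_i=-\frac1N\sum_{j\ne i}m_j\,\J\nabla V(x_i-x_j),\qquad
\dot m_i=\frac1N\sum_{j=1}^N m_im_j\,S(x_i-x_j).
\end{equation}
The initial opinions $x_i^0$ are always pairwise distinct, and the initial weights satisfy $m_i^0\ge0$ and $\sum_i m_i^0=N$. We leave the dependence of $x_i$ and $m_i$ on $N$ implicit. The empirical measure and the modulated energy are
\[
\mu_N\coloneqq\frac1N\sum_{i=1}^N m_i\delta_{x_i},\qquad
\E_N(t)\coloneqq\int_{x\ne y}V(x-y)\,\big(\mu_N(t)-\mu(t)\big)^{\otimes2}(dx\,dy).
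\]

For Lipschitz forces, the limit with evolving weights was obtained by Pouradier Duteil \cite{PD}. Ben-Porat, Carrillo and Galtung \cite{BCG} treated the one-dimensional attractive Coulomb force, and \cite{BCH} develops a relative entropy approach to discontinuous weighted dynamics. For constant, equal weights, Coulomb flows are covered by the modulated energy method of Duerinckx \cite{D} and Serfaty \cite{S}, whose core is a commutator estimate. That estimate was extended by Bresch, Jabin and Wang \cite{BJW} and by Nguyen, Rosenzweig and Serfaty \cite{NRS}, and later sharpened and generalized in \cite{RS,HRS,LR}. The recent method of Nguyen and Serfaty \cite{NS}, also for equal weights, avoids the modulated energy. For Coulomb forces with $d\ge3$ it gives convergence for short times, under stronger assumptions on the data.

The Coulomb case with evolving weights and $d\ge3$ was settled by Ben-Porat, Carrillo and Jabin \cite{BCJ}. Our purpose is to give a simpler proof of their result. We keep their hypotheses:
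\begin{itemize}
\item[(\textbf{H1})] $d\ge3$ and $V(x)=|x|^{2-d}/(d-2)$. The matrix $\J$ is the identity or is antisymmetric. The function $S\in\mathcal S(\R^d)$ is odd.
\item[(\textbf{H2})] $\mu_0\in W^{1,\infty}(\R^d)$ is a probability density supported in a ball $B(0,R)$.
\end{itemize}

\begin{thm}\label{thm:pde}
Assume \textup{(\textbf{H1})--(\textbf{H2})} and let $T>0$. Then \eqref{pde} has a unique weak solution $\mu$ on $[0,T]$. It is Lipschitz on $[0,T]\times\R^d$, and each $\mu(t)$ is a probability density supported in $B(0,\overline R)$, where $\overline R=\overline R(d,\J,\|\mu_0\|_\infty,R,T,\|S\|_\infty)$. In particular $\mu\in C([0,T];L^p)\cap L^\infty([0,T];W^{1,p})$ for $1\le p\le\infty$.
\end{thm}

\begin{thm}[Mean field limit]\label{thm:main}
Assume \textup{(\textbf{H1})--(\textbf{H2})}, let $T>0$ and let $\mu$ be the solution of \eqref{pde}. Let $(x_i,m_i)_{i\le N}$ be the solution of \eqref{ode} given by Theorem \ref{thm:ode}, with $m_i^0\le M$ for some $M$ independent of $N$. Then
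\begin{equation}\label{rate}
\sup_{t\in[0,T]}|\E_N(t)|\le C\big(|\E_N(0)|+N^{-\beta}\big),\qquad \beta\coloneqq\frac{2}{d(d-1)},
\end{equation}
with $C$ independent of $N$. If $\E_N(0)\to0$, then $\mu_N(t)\to\mu(t)$ weakly, uniformly in time:
\[
\sup_{t\in[0,T]}\Big|\int\varphi\,d\big(\mu_N(t)-\mu(t)\big)\Big|\underset{N\to\infty}{\longrightarrow}0\qquad\text{for every }\varphi\in C_b(\R^d).
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{BCJ}; all numbering refers to the arXiv preprint. The rate in \eqref{rate} is a by-product and we have not optimized it. For constant, equal weights the sharp exponent is $2/d$ \cite{RS}.

Section 2 fixes notation and describes the method and its sources. Section 3 proves Theorem \ref{thm:pde}, Section 4 constructs the particle flow, and Section 5 proves Theorem \ref{thm:main}. Once the two flows are constructed, the proof of the mean field limit consists of Lemma \ref{lem:kernel} and Section 5.

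\section{Preliminaries}

Unless stated otherwise, $C$ denotes a constant depending only on $d,\J,S,\mu_0,T,M$. We write $s\coloneqq\|S\|_\infty$ and $a_i\coloneqq m_i/N$. By (\textbf{H1}), $\xi\cdot\J\xi\ge0$ for all $\xi\in\R^d$.

\subsection{The particle system}

The following statement is proved in Section 4.

\begin{thm}\label{thm:ode}
Under \textup{(\textbf{H1})}, the system \eqref{ode} has a unique $C^1$ solution on $[0,\infty)$. The opinions remain pairwise distinct, and
\begin{equation}\label{weights}
\sum_i m_i(t)=N,\qquad e^{-st}m_i^0\le m_i(t)\le e^{st}m_i^0 .
\end{equation}
\end{thm}

\subsection{The limit equation and the Coulomb energy}

Put $u[\mu]\coloneqq-\J\nabla V\star\mu$, so that \eqref{pde} reads $\partial_t\mu+\dv(\mu\,u[\mu])=h[\mu]$. As in \cite{BCJ}, a \emph{weak solution} is a function $\mu\in C([0,T];L^1)\cap L^\infty([0,T]\times\R^d)$ with $\mu(0)=\mu_0$ which satisfies this equation in the sense of distributions. By interpolation it lies in $C([0,T];L^p)$ for all $p<\infty$.

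For a kernel $K(x,y)$ and a finite signed measure $\sigma$ we set
\[
Q(K,\sigma)\coloneqq\int_{x\ne y}K(x,y)\,d\sigma(x)\,d\sigma(y).
\]
A function of one variable, such as $V$, is identified with the kernel $V(x-y)$. Thus $\E_N=Q(V,\mu_N-\mu)$.

We recall three textbook facts about $V$, which satisfies $-\Delta V=c_d\delta_0$ with $c_d=|\mathbb S^{d-1}|$. First, if $\sigma\in L^1\cap L^\infty$, then $\Phi=V\star\sigma$ is $C^1$, and H\"older's inequality inside and outside the unit ball gives
\begin{equation}\label{pot}
\big\|(V+|\nabla V|)\star|\sigma|\big\|_\infty\le C\big(\|\sigma\|_1+\|\sigma\|_{2d}\big).
\end{equation}
Second, by integration by parts and Sobolev's inequality,
\begin{equation}\label{sob}
Q(V,\sigma)=c_d^{-1}\|\nabla\Phi\|_2^2=c_d\|\sigma\|_{\dot H^{-1}}^2,\qquad \|\Phi\|_{2d/(d-2)}\le C\|\nabla\Phi\|_2 .
\end{equation}
Third, fix a smooth radial probability density $\chi$ supported in $B(0,1)$, and let $\chi_r\coloneqq r^{-d}\chi(\cdot/r)$ and $V_r\coloneqq V\star\chi_r\star\chi_r$. Since $V$ is superharmonic, and harmonic away from $0$, the mean value property and scaling give
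\begin{equation}\label{newton}
0\le V_r\le V,\qquad V_r=V\ \text{ outside }B(0,2r),\qquad V_r\le Cr^{2-d}.
\end{equation}
The constants in \eqref{pot}--\eqref{newton} depend only on $d$.

\subsection{The method and its sources}

In \cite{BCJ}, transport and source are treated separately. The transport term is bounded by quoting the commutator estimate of \cite{S}. The lower bound and the coercivity of $\E_N$ are quoted too, and all three results have to be adapted to unequal weights. For the source term, the smearing of charges used in \cite{S} is set aside because $h$ is nonlinear. Instead, a multi-scale regularization of $V$ is built following \cite{BJW}, and convolutions of its Fourier transform are estimated \cite[Section 5.2]{BCJ}. We replace all of this by two observations.

\textbf{The source term is a quadratic form.} With $\nu=\mu_N-\mu$ and $f=S\star\mu_N$ we have
\[
h[\mu_N]-h[\mu]=f\,\nu+\mu\,(S\star\nu).
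\]
The function $f$ is smooth, with bounds that do not depend on the configuration. We can therefore treat it as a given coefficient, and the right-hand side is then linear in $\nu$. As a result $\frac{d}{dt}\E_N\le Q(K,\nu)$ for one explicit kernel $K$ of the following type.

\begin{defn}\label{def:adm}
A kernel $K$ of class $C^1$ on $\{x\ne y\}$ is \emph{$L$-admissible} if
\begin{gather}
|K(x,y)|\le L\big(1+V(x-y)\big),\qquad |\nabla_{x,y}K(x,y)|\le L\big(1+|x-y|^{1-d}\big),\label{K1}\\
Q(K,\sigma)\le L\,Q(V,\sigma)\qquad\text{for all }\sigma\in L^1\cap L^\infty.\label{K2}
\end{gather}
\end{defn}

\textbf{Renormalization needs no structure.} For every admissible kernel, \eqref{K2} extends from densities to $\mu_N-\mu$, up to a constant factor and an error $O(N^{-\beta})$. This is Lemma \ref{lem:transfer}. It handles transport and source together. It also gives the lower bound on $\E_N$ and, for $K=\varphi\otimes\varphi$, the coercivity.

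\textbf{What is borrowed.} Smearing point charges to bound their energy from below goes back to Onsager \cite{O}. The control of close pairs by the modulated energy appears in \cite{S,BJW,NRS}. The closest precedent for Lemma \ref{lem:transfer} is \cite[Sections 2 and 4]{NRS}, where the transport commutator is first estimated on functions and then renormalized by smearing at one radius and separating close pairs at a second. Our lemma is a condensed form of that argument, stated for arbitrary kernels. The integration by parts for the transport term is the stress-energy identity used in \cite{D,S}. The differentiation of $\E_N$ follows \cite[Lemma 2.1]{S} and \cite[Proposition 5.1]{BCJ}. That $h$ is Lipschitz in $\dot H^{-1}$ on densities was observed in \cite[Corollary 3.6]{BCJ}, with a Fourier proof.

\section{Well-posedness of the limit equation}

\subsection{Existence}

We adapt the classical fixed point argument for the two-dimensional Euler equation \cite{K,MB}.

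\begin{proof}[Proof of existence in Theorem \ref{thm:pde}]
\textbf{Step 1. The velocity.} Let $\Lambda\coloneqq e^{2sT}\|\mu_0\|_\infty$. Let $\rho\le\Lambda$ be a compactly supported probability density with $\Lip\rho\le\ell$, where $\ell\ge e$. Then $u[\rho]$ is $C^1$ and
\begin{equation}\label{vel}
\|u[\rho]\|_\infty\le U,\qquad \|\nabla u[\rho]\|_\infty\le C_0\log\ell,\qquad \dv u[\rho]=\kappa\rho .
\end{equation}
Here $U$ and $C_0$ depend only on $d,\J,\Lambda$, while $\kappa=c_d$ if $\J$ is the identity and $\kappa=0$ otherwise. The first bound is \eqref{pot}. The rest follows from the classical formula for the Newtonian potential of a H\"older function,
\[
\nabla^2(V\star\rho)(x)=\mathrm{p.v.}\!\int\nabla^2V(z)\rho(x-z)\,dz-\frac{c_d}{d}\rho(x)\,\mathrm{Id}.
\]
Indeed, $\nabla^2V=O(|z|^{-d})$ has mean zero on spheres. So the regions $|z|<1/\ell$, $1/\ell<|z|<1$ and $|z|>1$ contribute at most $C$, $C\Lambda\log\ell$ and $C$.

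\textbf{Step 2. The map.} For $\lambda\ge\max(e,2C_0,\Lip\mu_0)$ let $\ell(t)\coloneqq\lambda^{\exp(\lambda t)}$, so that $\ell(0)=\lambda$ and $\ell'=\lambda\ell\log\ell$. Put $\overline R\coloneqq R+UT$. Let $\mathcal X$ be the set of continuous $\rho$ on $[0,T]\times\R^d$ such that each $\rho(t)$ is a probability density vanishing outside $B(0,\overline R)$, with $\rho(t)\le\Lambda$ and $\Lip\rho(t)\le\ell(t)$. This set contains $\rho\equiv\mu_0$, and it is convex and closed in the uniform norm.

Given $\rho\in\mathcal X$, let $Y_{\tau,t}(x)$ be the position at time $\tau$ of the integral curve of $u[\rho]$ that passes through $x$ at time $t$. With $g\coloneqq S\star\rho-\kappa\rho\le s$, the function
\[
w(t,x)\coloneqq\mu_0(Y_{0,t}(x))\exp\int_0^t g(\tau,Y_{\tau,t}(x))\,d\tau
\]
solves $\partial_tw+\dv(w\,u[\rho])=w\,(S\star\rho)$. It is supported in $B(0,\overline R)$ and satisfies $0\le w\le e^{sT}\|\mu_0\|_\infty$. Its mass $Z(t)$ satisfies $|Z'|\le sZ$, so $Z\ge e^{-sT}$. Hence $\Gamma\rho\coloneqq w/Z$ is at each time a probability density bounded by $\Lambda$.

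\textbf{Step 3. The fixed point.} By \eqref{vel}, for $\tau\le t$,
\[
\Lip Y_{\tau,t}\le\exp\Big(C_0\int_\tau^t\log\ell\Big)=\Big(\frac{\ell(t)}{\ell(\tau)}\Big)^{C_0/\lambda}\le\Big(\frac{\ell(t)}{\ell(\tau)}\Big)^{1/2}.
\]
Also $\Lip g(\tau)\le C\ell(\tau)$ and $\ell(\tau)\le e^{-\lambda(t-\tau)}\ell(t)$. Therefore, with $C$ independent of $\lambda$,
\[
\Lip\,(\Gamma\rho)(t)\le C\Big(\frac{\ell(t)}{\lambda}\Big)^{1/2}+C\int_0^t\big(\ell(t)\ell(\tau)\big)^{1/2}d\tau\le\frac{3C}{\lambda}\,\ell(t).
\]
Fix $\lambda\ge3C$, so that $\Gamma$ maps $\mathcal X$ into itself. The equation for $w$ bounds $\partial_t\Gamma\rho$ uniformly, so $\Gamma\mathcal X$ is uniformly Lipschitz in $(t,x)$ and hence relatively compact. If $\rho_n\to\rho$ in $\mathcal X$, the velocities converge uniformly by \eqref{pot}, and the flows converge by Gr\"onwall's lemma. Thus $\Gamma$ is continuous.

By Schauder's theorem, a continuous self-map with relatively compact image of a non-empty closed convex subset of a Banach space has a fixed point. Let $\mu=\Gamma\mu$. Then
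\[
\partial_t\mu+\dv(\mu\,u[\mu])=h[\mu]-(Z'/Z)\mu,
\]
and $Z'/Z=\int\mu\,(S\star\mu)=0$ because $S$ is odd. So $\mu$ solves \eqref{pde} and has the stated properties.
\end{proof}

\subsection{Stability and uniqueness}

From now on $\mu$ is the solution just constructed and $u\coloneqq u[\mu]$. By \eqref{vel}, $\|u(t)\|_{C^1}\le C$. For a fixed time and a finite signed measure $\rho$, put $f\coloneqq S\star\rho$ and
\begin{equation}\label{kernel}
K^\rho(x,y)\coloneqq\big(u(x)-u(y)\big)\cdot\nabla V(x-y)+2f(x)V(x-y)+2\int V(x-z)S(z-y)\mu(z)\,dz .
\end{equation}
Let $\sigma$ be the sum of a function in $L^1\cap L^\infty$ and finitely many point masses. Define its potential and its field by
\begin{equation}\label{field}
\Phi(x)\coloneqq\int_{y\ne x}V(x-y)\,d\sigma(y),\qquad F(x)\coloneqq\int_{y\ne x}\nabla V(x-y)\,d\sigma(y).
\end{equation}
Since $\nabla V$ is odd, Fubini's theorem, justified by \eqref{pot}, gives
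\begin{equation}\label{form}
Q(K^\rho,\sigma)=2\int(u\cdot F+f\Phi)\,d\sigma+2\int\Phi\,(S\star\sigma)\,d\mu .
\end{equation}

\begin{lem}\label{lem:kernel}
For every $t\in[0,T]$, the kernel $K^\rho$ is $L$-admissible with $L=C(1+|\rho|(\R^d))$.
\end{lem}

\begin{proof}
We have $\|f\|_{C^1}+\|\nabla f\|_d\le C|\rho|(\R^d)$ and $|u(x)-u(y)|\le C|x-y|$. Hence the first two terms of \eqref{kernel} satisfy \eqref{K1}. The third term is bounded in $C^1$ by \eqref{pot}.

Since $1+V\in L^1+L^\infty$, both sides of \eqref{K2} are continuous on $L^1\cap L^2$. We may therefore take $\sigma\in C_c^\infty$. Then $F=\nabla\Phi$ and $c_d\sigma=-\Delta\Phi$, so
\[
c_d\int(u\cdot\nabla\Phi+f\Phi)\,\sigma
=\int\Big(\nabla\Phi\cdot(\nabla u)\nabla\Phi+\big(f-\tfrac12\dv u\big)|\nabla\Phi|^2+\Phi\,\nabla f\cdot\nabla\Phi\Big).
\]
There are no boundary terms, as $\Phi=O(|x|^{2-d})$ and $\nabla\Phi=O(|x|^{1-d})$. By H\"older's inequality and \eqref{sob}, the right-hand side is at most
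\[
C\big(\|\nabla u\|_\infty+\|f\|_\infty+\|\nabla f\|_d\big)\|\nabla\Phi\|_2^2 .
\]
For the last term of \eqref{form}, we use
\[
\|S\star\sigma\|_\infty\le c_d^{-1}\|\nabla S\|_2\|\nabla\Phi\|_2,\qquad \int|\Phi|\,d\mu\le C\|\mu\|_{2d/(d+2)}\|\nabla\Phi\|_2 .
\]
As $\|\nabla\Phi\|_2^2=c_dQ(V,\sigma)$, this proves \eqref{K2}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:pde}]
Let $\rho$ be another weak solution, and let $\Phi,F$ be the potential and field of $\nu\coloneqq\rho-\mu$. The flux $\rho\,u[\rho]$ is continuous in time with values in $L^2$, and $h[\rho]$ is continuous with values in $L^{2d/(d+2)}\subset\dot H^{-1}$. The same holds for $\mu$, so $\nu\in C^1([0,T];\dot H^{-1})$. Since $u[\rho]=u-\J F$, pairing $\partial_t\nu$ with $2\Phi$ gives
\begin{equation}\label{raw}
\frac{d}{dt}Q(V,\nu)=2\int\big((u-\J F)\cdot F+f\Phi\big)\,d\rho-2\int\big(u\cdot F+(S\star\mu)\Phi\big)\,d\mu .
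\end{equation}
Substituting $S\star\mu=f-S\star\nu$ and using \eqref{form}, we get
\begin{equation}\label{deriv}
\frac{d}{dt}Q(V,\nu)=Q(K^\rho,\nu)-2\int F\cdot\J F\,d\rho .
\end{equation}
By Lemma \ref{lem:kernel} and \eqref{sob}, the right-hand side is at most $C(1+\|\rho\|_1+\|\rho\|_\infty)Q(V,\nu)$. Since $\nu(0)=0$, Gr\"onwall's lemma gives $\nu=0$.
\end{proof}

\section{Well-posedness of the particle system}

We use the energy argument of \cite[Section 4]{BCJ}. Particles of weight zero do not appear in the energy, so they get a separate step.

\begin{proof}[Proof of Theorem \ref{thm:ode}]
The vector field in \eqref{ode} is smooth where the opinions are distinct, so there is a unique maximal solution, defined on some $[0,T_*)$. Since $S$ is odd, $\sum_i m_i$ is constant. The equation $\dot m_i=m_i\,(S\star\mu_N)(x_i)$ preserves the sign of $m_i$. Hence $|S\star\mu_N|\le s$, and \eqref{weights} follows. Suppose that $T_*<\infty$.

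\textbf{Step 1. Positive weights.} Let $\mathcal H\coloneqq\sum_{i\ne j}a_ia_jV(x_i-x_j)$ and $G_i\coloneqq\sum_{j\ne i}a_j\nabla V(x_i-x_j)$. Then
\[
\dot{\mathcal H}=2\sum_{i\ne j}\dot a_ia_jV(x_i-x_j)-2\sum_ia_i\,G_i\cdot\J G_i\le2s\mathcal H .
\]
By this and \eqref{weights}, the mutual distances of the particles of positive weight stay above some $2r>0$ on $[0,T_*)$.

\textbf{Step 2. Zero weights.} Here constants may depend on the solution. Let $a_i=0<a_j$ and $z\coloneqq x_i-x_j$. The velocity field generated by the particles other than $j$ is uniformly Lipschitz on $B(x_j,r)$. So $\dot z=-a_j\J\nabla V(z)+O(|z|)$ whenever $|z|<r$. Since $-z\cdot\J\nabla V(z)=|z|^{-d}z\cdot\J z\ge0$, we then have $\frac{d}{dt}|z|\ge-C|z|$. Thus $|z|$ is bounded below on $[0,T_*)$. If $a_i=a_j=0$, both particles therefore stay away from those of positive weight. Hence $\dot z=O(|z|)$ for small $|z|$, and $|z|$ is again bounded below.

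All mutual distances are thus bounded below, and so all velocities are bounded. The solution stays in a compact subset of the domain of the vector field, which contradicts $T_*<\infty$.
\end{proof}

\section{The mean field limit}

Throughout this section $\nu\coloneqq\mu_N-\mu$. By \eqref{weights}, on $[0,T]$ we have
\begin{equation}\label{diag}
\sum_i a_i^2\le\max_i a_i\le C/N .
\end{equation}

\subsection{The derivative of the modulated energy}

\begin{prop}\label{prop:deriv}
The function $\E_N$ is $C^1$ on $[0,T]$, and $\frac{d}{dt}\E_N\le Q(K^{\mu_N},\nu)$.
\end{prop}

\begin{proof}
By \eqref{pde} and \eqref{pot}, $V\star\mu$ is $C^1$ in $(t,x)$, with
\[
\partial_t(V\star\mu)(x)=\int\big(u(y)\cdot\nabla V(y-x)+(S\star\mu)(y)V(y-x)\big)\,d\mu(y).
\]
The particles do not collide, so we may differentiate each term of
\[
\E_N=\sum_{i\ne j}a_ia_jV(x_i-x_j)-2\sum_ia_i(V\star\mu)(x_i)+\int V\star\mu\,d\mu .
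\]
With $\Phi,F$ the potential and field \eqref{field} of $\nu$, the result is
\[
\frac{d}{dt}\E_N=2\sum_i\big(a_i\dot x_i\cdot F(x_i)+\dot a_i\Phi(x_i)\big)-2\int\big(u\cdot F+(S\star\mu)\Phi\big)\,d\mu .
\]
The system \eqref{ode} says that $\dot x_i=(u-\J F)(x_i)$ and $\dot a_i=a_if(x_i)$, where $f=S\star\mu_N$. So \eqref{raw}, and hence \eqref{deriv}, holds with $\rho=\mu_N$. Finally, $\int F\cdot\J F\,d\mu_N\ge0$.
\end{proof}

\subsection{The functional inequality}

The next lemma does not involve the dynamics. It uses only \eqref{diag} and the bound on $\|\mu\|_\infty$.

\begin{lem}\label{lem:transfer}
At every time in $[0,T]$ we have $\E_N\ge-CN^{-\beta}$, and every $L$-admissible kernel $K$ satisfies
\[
Q(K,\nu)\le CL\big(|\E_N|+N^{-\beta}\big).
\]
\end{lem}

\begin{proof}
We may assume $L=1$. By \eqref{newton} there is $\theta=\theta(d)\in(0,1)$ such that $V_r(z)\le V(z)/2$ whenever $|z|\le\theta r$. We use the two radii
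\[
\delta\coloneqq N^{-\frac1{d(d-1)}},\qquad \varepsilon\coloneqq\tfrac14\theta\delta^{d+1}.
\]
They are chosen so that $\delta^2=N^{-\beta}$, and $\varepsilon\delta^{1-d}$ and $\varepsilon^{2-d}/N$ are both at most $C\delta^2$. For $r>0$ let
\[
K_r(x,y)\coloneqq\iint K(x-p,y-q)\chi_r(p)\chi_r(q)\,dp\,dq .
\]
For the kernel $V$ this is $V_r$. By \eqref{K1}, $|K_r|\le1+V_r$, and Fubini's theorem gives
\begin{equation}\label{smear}
Q(K,\chi_r\star\nu)=Q(K_r,\nu)+\sum_ia_i^2K_r(x_i,x_i).
\end{equation}

\textbf{Step 1. Two quantities controlled by the energy.} Write $|\nu|=\mu_N+\mu$ and set
\[
A_r\coloneqq Q(V,\chi_r\star\nu),\qquad D_r\coloneqq Q(V-V_r,|\nu|).
\]
Both are non-negative, by \eqref{sob} and \eqref{newton}. Replacing $\nu$ by $|\nu|$ only changes the sign of the cross terms, so \eqref{smear} for the kernel $V$ gives
\[
A_r+D_r=\E_N+V_r(0)\sum_ia_i^2+4\int(V-V_r)\star\mu\,d\mu_N\le\E_N+C\Big(\frac{r^{2-d}}N+r^2\Big).
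\]
Here we used \eqref{diag} and $\|V-V_r\|_1\le\int_{B(0,2r)}V=Cr^2$. In particular,
\begin{equation}\label{control}
0\le A_r+D_r\le\E_N+C\delta^2\qquad\text{for }\varepsilon\le r\le\delta .
\end{equation}
This proves the lower bound on $\E_N$.

\textbf{Step 2. A pointwise bound.} We claim that, for $x\ne y$,
\begin{equation}\label{pointwise}
|K-K_\varepsilon|(x,y)\le C\,(V-V_\delta)(x-y)+C\delta^2 .
\end{equation}
If $|x-y|\le\theta\delta$, then $|K|+|K_\varepsilon|\le2(1+V)\le CV\le2C(V-V_\delta)$, by the choice of $\theta$. If $|x-y|>\theta\delta$, then $|(x-p)-(y-q)|\ge\theta\delta/2$ for all $|p|,|q|\le\varepsilon$. The gradient bound in \eqref{K1} then gives $|K-K_\varepsilon|\le C\varepsilon\delta^{1-d}\le C\delta^2$.

\textbf{Step 3. Conclusion.} By \eqref{smear},
\[
Q(K,\nu)=Q(K,\chi_\varepsilon\star\nu)-\sum_ia_i^2K_\varepsilon(x_i,x_i)+Q(K-K_\varepsilon,\nu).
\]
The first term is at most $A_\varepsilon$ by \eqref{K2}. The second is at most $C\varepsilon^{2-d}/N\le C\delta^2$ in absolute value. The third is at most $CD_\delta+C\delta^2$ by \eqref{pointwise}, since $|\nu|$ has mass $2$. Now apply \eqref{control} with $r=\varepsilon$ and with $r=\delta$.
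\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\mu_N$ is a probability measure, Lemma \ref{lem:kernel} shows that $K^{\mu_N}$ is $C$-admissible, uniformly in $t$ and $N$. Proposition \ref{prop:deriv} and Lemma \ref{lem:transfer} give $\frac{d}{dt}\E_N\le C(|\E_N|+N^{-\beta})$. Using also the lower bound on $\E_N$, we find
\[
|\E_N(t)|\le\E_N(t)+CN^{-\beta}\le|\E_N(0)|+CN^{-\beta}+C\int_0^t|\E_N(\tau)|\,d\tau .
\]
Gr\"onwall's lemma yields \eqref{rate}.

Next let $\varphi\in C_c^1(\R^d)$. The kernel $K(x,y)=\varphi(x)\varphi(y)$ is admissible, with a constant depending on $\varphi$. Indeed, \eqref{K1} is clear, and for $\sigma\in L^1\cap L^\infty$ and $\Phi=V\star\sigma$,
\[
Q(K,\sigma)=\Big(c_d^{-1}\int\nabla\varphi\cdot\nabla\Phi\Big)^2\le c_d^{-1}\|\nabla\varphi\|_2^2\,Q(V,\sigma).
\]
So Lemma \ref{lem:transfer}, \eqref{diag} and \eqref{rate} give, for all $t\in[0,T]$,
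\[
\Big(\int\varphi\,d\nu\Big)^2=Q(K,\nu)+\sum_ia_i^2\varphi(x_i)^2\le C_\varphi\big(|\E_N(0)|+N^{-\beta}\big).
\]
If $\E_N(0)\to0$, this proves the stated convergence for $\varphi\in C_c^1$, and by uniform approximation for $\varphi\in C_c$.

Finally let $\varphi\in C_b$. Choose $\psi\in C_c$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,\overline R)$. Then $\int(1-\psi)\,d\mu_N=-\int\psi\,d\nu$, and therefore
\[
\Big|\int\varphi\,d\nu\Big|\le\Big|\int\varphi\psi\,d\nu\Big|+\|\varphi\|_\infty\Big|\int\psi\,d\nu\Big| .
\]
Both terms on the right tend to $0$ uniformly on $[0,T]$.
\end{proof}

\end{document}
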